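# CEEX with Next-to-Leading Collinear Logarithms to All Orders for Hadron Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an amplitude for $q\bar q\to\gamma/Z\to\ell^+\ell^-$ with any number of photons which extends coherent exclusive exponentiation (CEEX) from ${\cal O}(\alpha^2)$-pragmatic accuracy to all photonic terms $\alpha^nL^n$ and $\alpha^nL^{n-1}$, where $L$ is the fermion mass logarithm. In each partition of the photons, the exact tree amplitude is multiplied by a virtual factor given in closed form. The accuracy is derived from the YFS theorem and leading-power collinear factorization. It holds for the fully differential distribution, including initial state radiation, final state radiation and their interference, and it survives matching to exact ${\cal O}(\alpha^2)$ results. Analytic comparisons with earlier calculations are given.

## 1. Introduction

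Lepton pair production through $\gamma/Z$ exchange is among the best measured processes at the LHC, and photon radiation distorts its distributions by much more than the experimental errors. The radiation is enhanced by soft logarithms and by the collinear logarithm $L=\ln(s/m^2)$, with $m$ a quark or lepton mass. We call the terms $\alpha^nL^n$ leading (LL) and the terms $\alpha^nL^{n-1}$ next-to-leading (NLL).

Programs such as HORACE [1] and PHOTOS [2] generate multiple photons by iterating single emissions. HERWIRI2.1 [3], later KKMC-hh [4], uses instead the CEEX form [5] of YFS exponentiation [6], which treats initial state radiation (ISR), final state radiation (FSR) and their interference (IFI) at the amplitude level. Its CEEX mode contains the LL and NLL terms through ${\cal O}(\alpha^2)$. Its cross-section level (EEX) mode adds $\alpha^3L^3$, but has no IFI.

The YFS method has since been extended by a collinearly enhanced exponent [7], by matching at second order [8], and by the automation of CEEX in ACRAIC [9]. The closest work to ours is that of Price [10], who completes CEEX with the LL terms of ISR to all orders. The NLL terms and FSR are not covered there. Structure functions reach NLL accuracy and beyond [11], but integrate over the photons. Showers with next-to-leading kernels [12] keep the emissions, but work with probabilities rather than with coherent ISR and FSR amplitudes.

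We give here a CEEX amplitude which contains **all LL and NLL photonic terms at every order in $\alpha$, for ISR, FSR and IFI, differentially in every photon**. To our knowledge, no earlier construction does this. The method is to keep real emission exact at all multiplicities. Loop corrections are then needed beyond LL accuracy only when the photons are strongly ordered in angle, and there they have a closed form.

Multiplying a tree amplitude by Sudakov factors at ordered scales is the idea of CKKW merging [13], and our assignment of photons to legs extends that of Ref. [10]. Counting regions by their number of unordered emissions is familiar from studies of shower accuracy [14]. The new elements are the amplitude defined in Sections 2 and 3 and its error bound, derived in Section 4.

"Photonic" means without closed fermion loops or additional pairs, so $\alpha$ does not run. Terms suppressed by powers of the fermion masses are dropped.

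## 2. CEEX Cross Section with Exact Tree Amplitudes

Let $p_1,p_2$ be the quark and antiquark momenta, $p_3,p_4$ the lepton and antilepton momenta, and $s=(p_1+p_2)^2$. Energies and angles refer to the partonic CM frame. Leg $a$ has charge $Q_a$, mass $m_a$, and sign $\eta_a=-1$ if incoming or $+1$ if outgoing. We write

$$e_a=\eta_aQ_a,\qquad \bar\alpha_a=\frac{\alpha Q_a^2}{\pi},\qquad s_{ab}=2\eta_a\eta_b\,p_a\cdot p_b,\qquad L_a=\ln\frac{s}{m_a^2},$$

so that $\sum_ae_a=0$. We work in an acceptance where all $|s_{ab}|\ge c_0s$ for some fixed $c_0>0$. At a given collider energy, this follows from lower cuts on the bare lepton transverse momenta and on the pair mass.

The hadronic cross section is

$$\sigma=\sum_q\int dx_1dx_2\,\frac{f_q(x_1)f_{\bar q}(x_2)}{2s}\sum_{N=0}^\infty\frac1{N!}\int d\Phi_N\,\rho_N,\qquad \rho_N=e^{Y(\Omega)}\,\overline{\sum}\,|{\cal M}_N|^2 .\tag{1}$$

Here, $Y$ is the YFS exponent for the soft region $\Omega=\{2k^0<v_{\min}\sqrt s\}$, and $d\Phi_N$ is the phase space of the leptons and $N$ photons outside $\Omega$. The barred sum is the usual sum and average over spins and colors. We take

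$${\cal M}_N=\sum_{I}\ \sum_{V=\gamma,Z}\ \sum_{\tau,\tau'=\pm}T^I_{V\tau\tau'}\;F^I_{V\tau\tau'}\;\exp W^I_{\tau\tau'}.\tag{2}$$

The first sum runs over the subsets $I$ of photons emitted by the quark line, the complement $\bar I$ being emitted by the lepton line. The chiralities of the two boson vertices are $\tau$ and $\tau'$.

The factor $T$ is the exact tree amplitude of the partition, with massive fermions, and is built recursively [15]. For a set $S$ of photons with total momentum $K_S$, start from $\psi(\emptyset)=u(p_1)$ and $\bar\psi(\emptyset)=\bar v(p_2)$, and define

$$\begin{aligned}
\psi(S)&=eQ_1\,\frac{\gamma\cdot(p_1-K_S)+m_1}{(p_1-K_S)^2-m_1^2}\sum_{i\in S}\gamma\cdot\epsilon_i^*\;\psi(S\setminus i),\\
\bar\psi(S)&=eQ_1\sum_{i\in S}\bar\psi(S\setminus i)\;\gamma\cdot\epsilon_i^*\;\frac{\gamma\cdot(K_S-p_2)+m_1}{(p_2-K_S)^2-m_1^2},\\
j^\mu_\tau(I)&=\sum_{S\subset I}\bar\psi(I\setminus S)\,\gamma^\mu\,\frac{1+\tau\gamma_5}{2}\,\psi(S).
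\end{aligned}\tag{3}$$

The lepton current $j'$ follows from $p_1\to-p_4$, $p_2\to-p_3$, with the lepton charge, mass and spinors. Then

$$T^I_{V\tau\tau'}=G^q_{V\tau}G^\ell_{V\tau'}\,\frac{j_\tau(I)\cdot j'_{\tau'}(\bar I)}{X^2-\bar M_V^2},\qquad X=p_1+p_2-K_I,\tag{4}$$

where $G$ denotes the chiral couplings, $\bar M_\gamma=0$ and $\bar M_Z^2=M_Z^2-iM_Z\Gamma_Z$. The sum of (4) over all its labels is the full tree amplitude $T_N$.

## 3. Virtual Matrix Element Corrections

Fix a partition, and let $\bar a$ be the other leg on the same fermion line as $a$. Each photon of a line is assigned to the leg for which $k\cdot p_a/k\cdot p_{\bar a}<1$. The photons of a leg are numbered in increasing order of this ratio. With $u_0=1$, define

$$\xi_i=\frac{k_i\cdot p_{\bar a}}{p_a\cdot p_{\bar a}},\qquad u_i=1+\eta_a\sum_{j\le i}\xi_j,\qquad z_i=\frac{u_{i-1}}{u_i},\qquad s_i=2\eta_au_{i-1}\,p_a\cdot k_i ,\tag{5}$$

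and let $\Lambda_a=-\sum_{i\in a}\ln z_i$.

Momentum conservation gives $u_i\ge[(p_3+p_4)\cdot p_{\bar a}-m_a^2]/p_1\cdot p_2$ on an incoming leg, and $1\le u_i\le(p_1+p_2)\cdot p_{\bar a}/p_3\cdot p_4$ on an outgoing one. All $u_i$ and $z_i$ are therefore bounded away from $0$ and $\infty$ in the acceptance.

The exponent in (2) is

$$W=\sum_ag_a\left[\ln\frac{-X^2-i0}{m_a^2}-1\right]+\sum_a\sum_{i\in a}r_i+\Delta B,\tag{6}$$

with

$$g_a=\frac{\bar\alpha_a}{4}+\frac{\bar\alpha_a^2}{2}\left(\frac3{32}-\frac34\zeta_2+\frac32\zeta_3\right),\tag{7}$$

$$r_i=\frac{\bar\alpha_a}{2}\left[\ln z_i\,\ln\frac{\mu^2}{-s_i-i0}-\frac12\ln^2z_i-{\rm Li}_2(1-z_i)-\frac{\chi_i}{2}(1-z_i)\right],\tag{8}$$

$$\Delta B=\frac{\alpha}{4\pi}\sum_{a<b}e_ae_b\,(\Lambda_a+\Lambda_b)\,(2{\cal L}_{ab}-1+\Lambda_a+\Lambda_b),\qquad {\cal L}_{ab}=\ln\frac{-s_{ab}-i0}{\mu^2}.\tag{9}$$

Here, $\chi_i=1$ if photon $i$ has the same helicity as leg $a$ when all particles are counted as outgoing, and $\chi_i=0$ otherwise. For this purpose the helicity of the leg is the one selected by the vertex chirality. Charge conservation gives

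$$\frac{\partial\,\Delta B}{\partial\ln\mu^2}=\frac12\sum_a\bar\alpha_a\Lambda_a ,\tag{10}$$

which cancels the $\mu$ dependence of $\sum r_i$. One may therefore set $\mu^2=s$.

The factor $F$ contains the box corrections of the process without photons, already present in CEEX [5]. Define $\delta_{V\tau\tau'}(s,t)$ by writing the YFS-subtracted $2\to2$ amplitude through one loop as

$$\sum_{V\tau\tau'}T_{V\tau\tau'}\left\{1+\sum_a\frac{\bar\alpha_a}{4}\left[\ln\frac{-s-i0}{m_a^2}-1\right]+\delta_{V\tau\tau'}(s,t)\right\}.\tag{11}$$

It is independent of the fermion masses, and the weak form factors used in Ref. [3] may be added to it. We set

$$F=e^{\phi_V}\left[1+\delta_{V\tau\tau'}\!\left(X^2,-\frac{\kappa X^2}{1+\kappa}\right)-\phi_V\right],\qquad \kappa=\sqrt{\frac{s_{13}s_{24}}{s_{14}s_{23}}},\tag{12}$$

where $\phi_\gamma=0$ and $\phi_Z=-2(\alpha/\pi)Q_1Q_3\ln\kappa\,\ln(1-X^2/\bar M_Z^2)$ is the resonance logarithm exponentiated in CEEX [5]. The variable $\kappa$ equals $t/u$ for a $2\to2$ process and is unchanged when any leg is rescaled.

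Each term of (2) is gauge invariant, since each current (3) obeys the Ward identity and $Fe^W$ depends only on momenta and helicities.

The soft limit is also exact. When a photon $k$ becomes soft, its $\xi$ vanishes, its term (8) is ${\cal O}(\xi\ln\xi)$, and all other quantities in $Fe^W$ tend to their values without it. Its two placements in the partition multiply $T$ by the ISR and FSR eikonal factors, so

$${\cal M}_{N+1}\to{\mathfrak s}(k)\,{\cal M}_N,\qquad {\mathfrak s}(k)=e\sum_ae_a\,\frac{p_a\cdot\epsilon^*}{p_a\cdot k}.\tag{13}$$

The dependence on $v_{\min}$ thus cancels to all orders, as in any YFS scheme. The propagator and $\phi_Z$ are evaluated at the $X^2$ of each partition, which preserves the CEEX treatment of photons with energies comparable to $\Gamma_Z$.

For given photon helicities, the spinors in (3) cost ${\cal O}(N2^N)$ operations. The currents for all $I$ form a subset convolution, which costs ${\cal O}(3^N)$ directly or ${\cal O}(N^22^N)$ by the algorithm of Ref. [16]. After sorting the photons once for each line, $W$ costs ${\cal O}(N)$ per partition. The total, ${\cal O}(N^22^N)$, scales in the same way as the sum over partitions and photon pairs in second-order CEEX.

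## 4. Logarithmic Accuracy

Let $\rho_N^{\rm ex}$ be the density in (1) with ${\cal M}_N$ replaced by the YFS-subtracted amplitude $\hat A_N$ containing all photonic loops. Take all $L_a$ to be of order $L\to\infty$, with $s$, $\bar M_Z$, $v_{\min}$ and $c_0$ fixed. We show that, for every $n$,

$$\boxed{\ \sum_N\frac1{N!}\int d\Phi_N\,\Big|\big[\rho_N-\rho_N^{\rm ex}\big]_{\alpha^n}\Big|={\cal O}\big(L^{n-2}\ln^\nu L\big).\ }\tag{14}$$

The bracket denotes the coefficient of $\alpha^n$ relative to the Born term, the integral covers the acceptance, and $\nu$ depends only on $n$. Because the absolute value is inside the integral, (14) implies that the LL and NLL terms of every bounded observable are correct.

### 4.1 Inputs

The derivation uses three standard results. Infrared poles are minimally subtracted at a scale $\mu$.

**(A) The YFS theorem** [6]. The all-loop amplitude is $A_N=e^{\alpha B(p)}\hat A_N$, with $\hat A_N$ independent of $\mu$. For small masses,

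$$\alpha B(p)=\frac{\alpha}{4\pi}\sum_{a<b}e_ae_b\big({\cal L}_{ab}^2-{\cal L}_{ab}\big)+\sum_a\bar\alpha_a\,b(m_a/\mu),\tag{15}$$

where the function $b$ will not be needed. At fixed $v_{\min}$, $Y={\cal O}(\alpha L)$.

**(B) Collinear and mass factorization** [17, 18]. Suppose the photons form clusters at widely separated angular scales. There is a hard cluster at large angles. On each leg there are clusters at successively smaller angles, ending with a mass cluster at $\theta\lesssim m_a/E_a$. The hard and mass clusters may be empty. Up to powers of the ratios of neighboring scales,

$$A_N=\Big(\prod_c{\rm Sp}_c\Big)A^h(\hat p),\qquad A^h=H\prod_aZ_a^{1/2}(m_a/\mu),\tag{16}$$

with intermediate helicities summed. The product runs over the nonempty collinear clusters. The factor $A^h$ is the amplitude for emitting the hard cluster alone from the parent fermions $\hat p_a$, and $H$ is independent of the masses.

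A splitting amplitude ${\rm Sp}_c$ depends on $\mu$ and on the helicities, momentum fractions and transverse momenta of its cluster. It depends on $m_a$ only for a mass cluster. At each loop order, every factor has the tree-level power behavior, multiplied by logarithms of the ratios of its own scales. Integrable logarithms of other variables carry no $L$ and are left implicit.

We take (B) as given, as all-order treatments of mass logarithms do. For photons inside the mass cluster it has been verified explicitly at tree level and one loop [19]. Beyond that it rests on the general analysis of leading regions [17]. The known violations of spacelike factorization [20] require a charged outgoing particle collinear to a beam, and there is none here.

**(C) Two fixed-order results.** For one photon in a massless cluster, ${\rm Sp}={\rm Sp}^{(0)}[1+r+{\cal O}(\alpha^2)]$ with $r$ given by (8). This is the abelian part of the one-loop quark splitting amplitude [21], with $z>1$ for an incoming leg. Also, through two loops, the logarithm of the YFS-subtracted photonic form factor is $2g_aL_a$ plus terms independent of $L_a$, with $g_a$ given by (7) [22, 5].

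### 4.2 Division of Phase Space

Let $\theta_i$ be the angle between photon $i$ and its nearest leg $a$, and set

$$y_i=\ln\frac{4}{\theta_i^2+m_a^2/E_a^2},\qquad 0<y_i\le y_a^{\max}=L_a+{\cal O}(1),\qquad {\cal T}=\prod_ie^{y_i/2}.$$

Photon energies are bounded below, so each tree amplitude (4), stripped of its couplings, is ${\cal O}({\cal T})$. Moreover, ${\cal T}^2d\Phi_N$ is bounded by a constant times $\prod_idy_i$ times a finite measure in the other variables.

For each leg, mark the points $0$, $y_i$ and $y_a^{\max}$ on a line, and cut the line at every gap longer than $D=d\ln L$. This defines the clusters: the piece containing $0$ belongs to the hard cluster, and the piece containing $y_a^{\max}$ is the mass cluster. Each cluster spans at most $ND$.

The corrections to (16) are a positive power of $e^{-D}=L^{-d}$, multiplied at fixed order by a fixed power of $L$. We choose $d$, depending on $n$, large enough to make them negligible in (14).

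Region I is the set on which every gap exceeds $D$, and region II is its complement. In region II, some $y_i$ lies within $D$ of another marked point. The volumes in the $y_i$ are therefore

$${\rm vol(I)}={\cal O}(L^N),\qquad{\rm vol(II)}={\cal O}(L^{N-1}\ln L).\tag{17}$$

Below, $R_k$ denotes any series which starts at $k$ loops and has coefficients ${\cal O}({\cal T}\ln^\nu L)$.

### 4.3 The All-Loop Amplitude

Write $\hat p_a=e^{\Lambda_a}p_a$, where in this subsection $\Lambda_a$ counts only the collinear clusters. Then ${\cal L}_{ab}$ shifts by $\Lambda_a+\Lambda_b$, and (15) shows that $\alpha B(\hat p)-\alpha B(p)$ is the expression (9). Thus (16) becomes

$$\hat A_N=e^{\Delta B}\Big(\prod_c{\rm Sp}_c\Big)\hat A^h(\hat p).\tag{18}$$

The large logarithms in each factor are fixed by $\mu$ independence, as in Ref. [23]. Apply (18) to a single cluster, and let $z_c=e^{-\Lambda_a}$ be the ratio of its external to its parent fermion momentum. Neither hatted amplitude depends on $\mu$, so (10) gives $\partial\,{\rm Sp}_c/\partial\ln\mu^2=\frac12\bar\alpha_a\ln z_c\;{\rm Sp}_c$ to all orders. Taking $y_c$ from any photon of the cluster,

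$${\rm Sp}_c\big|_{\mu^2=s}=\exp\Big(\frac{\bar\alpha_a}{2}\,y_c\ln z_c\Big)\;{\rm Sp}_c\big|_{\mu^2=se^{-y_c}}.\tag{19}$$

The coupling does not run, so the last factor contains only logarithms of ratios internal to the cluster. These are ${\cal O}(D)$.

Next, (15) and (16) give $\hat A^h=\hat H(\mu)\prod_a\hat Z_a(m_a/\mu)$, with $\hat H$ independent of the masses. The product is independent of $\mu$, while the quark and lepton masses can be varied separately. Each logarithmic derivative of $\hat Z_a$ is therefore a constant, and $\hat Z_a$ is a pure power of $\mu^2/m_a^2$. By (C), the power is $g_a+{\cal O}(\alpha^3)$. At $\mu^2=s$, the logarithms in $\hat H$ are again ${\cal O}(D)$.

The ${\cal O}(\alpha^3)$ part of the power changes a $j$-loop coefficient only by ${\cal O}({\cal T}L^{j-2}\ln^\nu L)$. This is within both bounds (22) below, so we omit it. Since $\Delta B={\cal O}(\alpha)$ at $\mu^2=s$, we obtain in both regions

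$$\hat A_N=e^{\cal E}\,[\,T_N+R_1\,],\qquad {\cal E}=\sum_ag_aL_a+\sum_c\frac{\bar\alpha_a}{2}\,y_c\ln z_c .\tag{20}$$

In region I, the hard and mass clusters are empty and every other cluster has one photon. The one-loop term of $R_1$ is then known completely. It consists of $\Delta B$, the part of each $r_i$ not contained in ${\cal E}$, and the $L$-independent part of (11) evaluated at $\hat p$.

### 4.4 Comparison and Integration

Consider a partition in (2) which places a photon of a collinear cluster on the wrong fermion line. Its tree amplitude lacks that photon's factor $e^{y_i/2}$. Since $y_i>D$, and since $Fe^W$ grows at most as a power of $L$ at each order, the partition is negligible.

In the remaining partitions, a collinear photon has $k_i\cdot p_a/k_i\cdot p_{\bar a}$ of order $e^{-y_i}$. The rule of Section 3 therefore assigns it to its own leg and orders the clusters correctly. Photons of the hard cluster come last, whichever leg they are assigned to, and do not affect the earlier $u_i$.

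Within a collinear cluster, $\prod_{i\in c}z_i=z_c$ up to power corrections, and $\ln(s/|s_i|)=y_c+{\cal O}(D)$. For a photon of the hard cluster, $\ln(s/|s_i|)={\cal O}(D)$. All other quantities in (6) and (12) are bounded, apart from the $L_a$. Hence $W={\cal E}+{\cal O}(\alpha D)$ and $F=1+{\cal O}(\alpha)$, with the same ${\cal E}$ for every remaining partition. Summing over partitions gives

$${\cal M}_N=e^{\cal E}\,[\,T_N+R_1\,].\tag{21}$$

In region I only one partition remains. Up to power corrections, its $z_i$ and $s_i$ are the arguments of the successive splitting amplitudes, its $X^2$ and $\kappa$ are the invariants $s$ and $t/u$ of the parent process, and the helicity of each fermion is fixed by the vertex chirality. The one-loop term of $Fe^{W-{\cal E}}$ then consists of exactly the three contributions listed after (20).

Subtracting (20) from (21), we find ${\cal M}_N-\hat A_N=e^{\cal E}R_2$ in region I and $e^{\cal E}R_1$ in region II. Both ${\cal E}$ and $Y$ supply at most one power of $L$ per power of $\alpha$. At order $\alpha^n$, with $j=n-N$ loops, it follows that

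$$\big|[\rho_N-\rho_N^{\rm ex}]_{\alpha^n}\big|=\begin{cases}{\cal O}({\cal T}^2L^{j-2}\ln^\nu L)&\text{in region I},\\[2pt] {\cal O}({\cal T}^2L^{j-1}\ln^\nu L)&\text{in region II}.\end{cases}\tag{22}$$

Multiplying by the volumes (17) gives ${\cal O}(L^{n-2}\ln^\nu L)$ in each case. Only $N\le n$ contributes, so (14) follows. The acceptance confines $s$ to a compact range, and the bound carries over to the hadronic integral (1).

## 5. Matching to Exact Second Order

The amplitude (2) is exact at ${\cal O}(\alpha)$ and for two real photons at tree level. Where the remaining ${\cal O}(\alpha^2)$ amplitudes are available, they can be added by ordinary YFS matching [5, 8].

Let $\Delta_0$ and $\Delta_1$ be the ${\cal O}(\alpha^2)$ parts of $\overline\sum(|\hat A_N|^2-|{\cal M}_N|^2)$ for $N=0$ and $N=1$. With $\tilde S=\sum_{\rm hel}|{\mathfrak s}|^2$, replace

$$\rho_N\to\rho_N+e^Y\prod_{i=1}^N\tilde S(k_i)\left[\Delta_0+\sum_{j=1}^N\frac{\Delta_1(k_j)}{\tilde S(k_j)}\right].\tag{23}$$

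Here, $\Delta_0$ is evaluated at the two-body point with the same beams and the same direction of $p_3$. The term $\Delta_1(k_j)$ is evaluated at the one-photon point with the same beams, the same $k_j$, and the same direction of the lepton nearer to $k_j$. Either is set to zero if its point lies outside the acceptance.

By construction, (23) is exact through ${\cal O}(\alpha^2)$. It keeps the soft limit, because ${\cal M}_0$ is exact at one loop and (13) then gives $\Delta_1/\tilde S\to0$ as $k\to0$.

It also satisfies (14). The reduction preserves the angles of $k_j$ to the beams and its angle $\theta$ to the nearer lepton. The leptons are separated from each other, so $\theta$ is bounded away from $\pi$, and momentum balance puts the recoiling lepton at least $\pi-\theta$ from $k_j$. Thus $y_j$ changes by a bounded amount. The differences $\Delta_0$ and $\Delta_1$ obey (22), and $\tilde S(k_i)={\cal O}(\alpha e^{y_i})$. The added term therefore obeys (22) as well, with $D$ shifted by a constant.

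## 6. Results and Comparisons

The constants in $W$ can be checked against the direct one-loop calculation of single bremsstrahlung by Jadach, Melles, Ward and Yost [24]. Write $w_a=2p_a\cdot k/s$.

For a photon collinear to $p_1$, put $x=1-w_2$. Then $z=1/x$, $s_i=-w_1s$, $\Lambda_1=\ln x$ and $X^2=xs$. Using ${\rm Li}_2(1-1/x)=-{\rm Li}_2(1-x)-\frac12\ln^2x$, the one-loop $Q_1^2$ part of (6) is $\bar\alpha_1f_I/4$, with

$$f_I=2(L_1-1-i\pi)+2\ln x\,(\ln w_1+i\pi)-\ln^2x+3\ln x+2\,{\rm Li}_2(1-x)+\chi\,\frac{1-x}{x}.\tag{24}$$

For a photon collinear to $p_3$, put $z=1-w_4$. Then $s_i=w_3s$, $s_{34}=zs$ and $X^2=s$. The one-loop $Q_3^2$ part is $\bar\alpha_3f_F/4$, with

$$f_F=2(L_3-1-i\pi)-2\ln z\,\ln w_3-\ln z-2\,{\rm Li}_2(1-z)-\chi\,(1-z).\tag{25}$$

These agree with Eqs. (2.18) and (2.36) of Ref. [24], with the YFS term removed, including the imaginary parts. The $\chi=1$ amplitudes carry the fractions $x^2/(1+x^2)$ and $1/(1+z^2)$ of the tree-level rate, which reproduces the helicity averages (3.20) and (3.21) given there.

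For the photon collinear to $p_1$, (9) also contains $-(\alpha/2\pi)Q_1Q_3\ln x\,\ln(s_{13}/s_{14})$. This is an interference contribution at order $\alpha^2L$, which lies outside the separate ISR and FSR graphs of Ref. [24].

For any number of photons on one beam, keep only the LL terms of (6) and sum by parts. This gives

$$\big|e^W\big|^2=e^{\bar\alpha L/2}\prod_iu_i^{-\bar\alpha\ln(\theta_{i+1}^2/\theta_i^2)},\tag{26}$$

with the last angle of order one. It is the Sudakov factor in Eq. (2) of Ref. [10], which is thus recovered as the LL, initial state limit of (6).

Table 1 compares the accuracies.

| Calculation | Complete through | Terms beyond $\alpha^2$ | Radiation |
|---|---|---|---|
| HERWIRI2.1, CEEX [3] | $\alpha$, $\alpha^2L^2$, $\alpha^2L$ | soft only | ISR, FSR, IFI |
| HERWIRI2.1, EEX [3] | $\alpha$, $\alpha^2L^2$, $\alpha^2L$ | soft, $\alpha^3L^3$ | ISR, FSR |
| ACRAIC$_{\rm LL}$ [10] | $\alpha^2$ | soft, all $\alpha^nL^n$ | ISR |
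| Eq. (2) | $\alpha$, $\alpha^2L^2$, $\alpha^2L$ | soft, all $\alpha^nL^n$ and $\alpha^nL^{n-1}$ | ISR, FSR, IFI |
| Eq. (23) | $\alpha^2$ | soft, all $\alpha^nL^n$ and $\alpha^nL^{n-1}$ | ISR, FSR, IFI |

**Table 1:** Photonic terms contained in exclusive exponentiated calculations.

At $s=M_Z^2$, the parameter $2\alpha L/\pi$ is $0.11$ for electrons and $0.063$ for muons. The first term missing from an LL calculation matched at second order, $\alpha^3L^2$, then has the nominal size $3\times10^{-5}$ or $9\times10^{-6}$. The first term missing from (23), $\alpha^3L$, has the nominal size $6\times10^{-7}$ or $3\times10^{-7}$. These are power-counting estimates, and cuts on photons can enhance both.

## 7. Conclusions and Outlook

We have extended the ${\cal O}(\alpha^2)$-pragmatic CEEX amplitude for hadron scattering to all orders in $\alpha$ at next-to-leading order in the mass logarithm. Given standard leading-power factorization, the result is accurate for the fully differential distribution, with ISR, FSR and IFI. It retains gauge invariance, the exact soft limit and the CEEX treatment of the $Z$ resonance. It applies unchanged to $e^+e^-\to\mu^+\mu^-$, where corrections of order $10^{-5}$ are comparable to the precision planned for future colliders.

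The amplitude has not been implemented, and its numerical stability remains to be tested. Fermion pairs and the associated running of $\alpha$, which begin at $\alpha^2L^2$, are not included, and neither are QCD corrections. The quark mass logarithms are kept in the partonic cross section, so any QED evolution in the parton distributions must be removed to avoid double counting. Reaching the terms $\alpha^nL^{n-2}$ by the same method would require one-loop accuracy in region II, two-loop accuracy in region I, and $g_a$ at three loops.
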